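\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem*{Thm*}{Theorem}
\newtheorem*{Cor*}{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rmk}[Thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\om}{\omega}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Ch}{\mathcal{C}}
\newcommand{\Ho}{\mathrm{H}}
\numberwithin{equation}{section}

\begin{document}
\title[Extrinsic topology without Floer homology]{The extrinsic topology of displaceable Lagrangian submanifolds without Floer homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Albers proved that the inclusion of a displaceable monotone Lagrangian submanifold $L$ into a closed symplectic manifold is zero on $\Z/2$-homology in degrees above $\dim L+1-N_L$, where $N_L$ is the minimal Maslov number. We give a short proof by counting the end points of one compact one-dimensional moduli space of perturbed holomorphic disks. It uses neither Floer homology nor gluing.
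\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

If a Lagrangian submanifold $L\subset M$ can be moved off itself by a Hamiltonian diffeomorphism, this constrains both the manifold $L$ and its position in $M$. Albers \cite{A1} calls the second aspect the \emph{extrinsic topology} of $L$. His main result about it concerns the maps $\iota_k:\Ho_k(L;\Z/2)\to\Ho_k(M;\Z/2)$ induced by the inclusion and involves the minimal Maslov number $N_L$ (see definition \ref{def:monotone}).

\begin{Thm*}[Albers]
Suppose that $L$ is a closed monotone Lagrangian submanifold of a closed symplectic manifold $(M,\om)$, that $N_L\geq2$, and that $L$ is displaceable. Then $\iota_k=0$ for every $k>\dim L+1-N_L$.
\end{Thm*}

\begin{Cor*}
Such a submanifold is null-homologous in $M$ modulo $2$.
\end{Cor*}

The proofs known to us pass through a Floer or quantum homology theory. In \cite{A1} the map $\iota_k$ is expressed in Hamiltonian Floer homology by means of the Piunikhin--Salamon--Schwarz (PSS) isomorphism \cite{PSS}. Entov and Polterovich \cite[theorem 1.15]{EP} show that $L$ is even heavy if the conclusion fails. The shortest derivation we know is Albers' second one \cite{A2}, which factors $\iota_k$ through Lagrangian Floer homology. It requires both Floer theories, a comparison map between them, the PSS isomorphism and a Lagrangian PSS morphism. The quantum inclusion of Biran and Cornea \cite{BC1,BC2} gives a similar factorization, based on decomposition and gluing theorems for holomorphic disks. These approaches yield more than the theorem. For instance, \cite{A2} assumes only that Floer homology vanishes.

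In this paper we prove the theorem directly. Suppose that a $k$-cycle $S$ in $L$ has odd intersection number with a cycle $Z$ in $M$. We consider disks of Maslov index zero with one boundary point on $S$ and one interior point on $Z$, and gradually switch on an inhomogeneous term in the Cauchy--Riemann equation. At the start the solutions are the points of $S\cap Z$. If $L$ is displaceable, we can arrange that there are none at the end. In between they form a $1$-manifold, which is compact because every point of bubbling costs two dimensions. Hence $S\cap Z$ has an even number of points, a contradiction.

The scheme of deforming constant disks until no solution remains is Gromov's \cite{G}, and the Hamiltonian term we use is that of Oh \cite{Oh}. Moduli spaces of this kind also appear in \cite{Ab,BS,ES}, and \cite{A1} reports an argument of Salamon in Gromov's spirit for the existence of a holomorphic disk through each point of $L$. The index count at the boundary marking is taken from \cite{A1}, and spheres are treated as in Gromov--Witten theory \cite{MS}. Our contribution is the observation that an interior marking on Gromov's disks suffices to detect $\iota_k$, so that no chain complex has to be built.

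Besides Fredholm theory we quote Gromov compactness, the dimension formula for chains of simple holomorphic spheres, and Thom's representation of mod $2$ homology classes by manifolds. Transversality for spheres already underlies the PSS isomorphism. We need no transversality for holomorphic disks, no gluing and no Morse theory. The Floer-theoretic formula for $\iota_k$ and the intersection results of \cite{A1} are not treated here.\\[1ex]
\textit{Organization of the paper.}\quad
Section \ref{sec:prelim} collects the standard facts about spheres and disks. The basic theorem, an existence result for the perturbed equation, is stated in section \ref{sec:basic} and proved in section \ref{sec:proof}. Displaceability enters only in section \ref{sec:app}, where Albers' theorem is deduced.

\section{Holomorphic spheres and perturbed holomorphic disks}\label{sec:prelim}

Throughout, $(M^{2m},\om)$ is a closed connected symplectic manifold and $L\subset M$ is a closed Lagrangian submanifold which is monotone with $N_L\geq2$, in the following sense.

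\begin{Def}\label{def:monotone}
For a disk $u$ with boundary on $L$ let $\om(u)$ be its symplectic area and $\mu(u)$ its Maslov index. We call $L$ \emph{monotone} if $\om(u)=\tau\mu(u)$ for all $u$ and some constant $\tau>0$. The \emph{minimal Maslov number} $N_L$ is the least positive value of $\mu$, or $+\infty$ if $\mu\equiv0$.
\end{Def}

The \emph{index} of a sphere $w$ is $\mu(w):=2c_1(w)$. Joining $w$ to $L$ by a path produces a disk of the same area and index. In particular $M$ is monotone. For an $\om$-tame almost complex structure $J$, non-constant holomorphic curves have positive area, so
\begin{equation}\label{eq:positive}
\mu\geq N_L\geq2\quad\text{on every non-constant $J$-holomorphic disk or sphere.}
\end{equation}

\noindent\textbf{Chains of spheres.}\quad
A \emph{chain} is a sequence $w=(w_1,\dots,w_r)$, $r\geq1$, of simple $J$-holomorphic spheres with pairwise different images and $w_j(\infty)=w_{j+1}(0)$. Each sphere is taken up to reparametrizations fixing $0$ and $\infty$. The index of the chain is $\sum\mu(w_j)$, and its \emph{ends} are $e_-(w)=w_1(0)$ and $e_+(w)=w_r(\infty)$. Chains are simple stable maps with two marked points, so the following is a special case of \cite[theorem 6.2.6]{MS}.

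\begin{Thm}\label{thm:chains}
For generic tame $J$ and any classes $A_1,\dots,A_r$, the chains with $[w_j]=A_j$ form a smooth manifold $\Ch$ of dimension $2m+\mu(\Ch)-2r$, where $\mu(\Ch)$ is their common index. The maps $e_\pm:\Ch\to M$ are smooth.
\end{Thm}

We fix such a $J$ for the rest of the paper. There are countably many manifolds $\Ch$.

\begin{Lemma}\label{lem:chain}
Suppose that $x\neq y$ lie on a connected union of finitely many non-constant holomorphic spheres of total index $n$. Then $x=e_-(w)$ and $y=e_+(w)$ for a chain $w$ of index at most $n$.
\end{Lemma}

\begin{proof}
Replace each sphere by the simple sphere it covers \cite[proposition 2.5.1]{MS}. By \eqref{eq:positive} this does not increase the index. Among these spheres choose a shortest sequence $w_1,\dots,w_r$ for which there are points $x=x_0,x_1,\dots,x_r=y$ with $x_{j-1}$ and $x_j$ on $w_j$. By minimality the images are pairwise different and $x_{j-1}\neq x_j$. Hence we can parametrize $w_j$ so that $w_j(0)=x_{j-1}$ and $w_j(\infty)=x_j$. The spheres left out have positive index.
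\end{proof}

\noindent\textbf{The perturbed equation.}\quad
Let $\Sigma\subset\C$ be a compact convex domain with smooth boundary and coordinate $z=s+it$. It is biholomorphic to the closed unit disk. A \emph{perturbation} is a smooth family $V(z,\cdot)$, $z\in\Sigma$, of vector fields on $M$. A \emph{$V$-disk} is a solution of
\begin{equation}\label{eq:CR}
\partial_su+J(u)\partial_tu=V(z,u),\qquad u:(\Sigma,\partial\Sigma)\to(M,L).
\end{equation}
Solutions of class $W^{1,4}$ are smooth. The linearization $D_u$ of \eqref{eq:CR} maps $W^{1,4}$-sections of $u^*TM$ that are tangent to $L$ along $\partial\Sigma$ to $L^4$-sections. It is a Fredholm operator of index $m+\mu(u)$, see \cite[appendices B and C]{MS}.

\begin{Thm}[Gromov compactness]\label{thm:Gromov}
Let $V_\lambda$, $\lambda\in[0,1]$, be a smooth family of perturbations and let $u_i$ be $V_{\lambda_i}$-disks with $\mu(u_i)=0$. After passing to a subsequence, $\lambda_i\to\lambda$ and there are a $V_\lambda$-disk $v$, a finite set $P\subset\Sigma$ and integers $n_z\geq N_L$ for $z\in P$ such that:
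\begin{enumerate}\renewcommand{\labelenumi}{(\roman{enumi})}
\item $u_i\to v$ in $C^\infty$ on compact subsets of $\Sigma\setminus P$;
\item $\mu(v)=-\sum_{z\in P}n_z$;
\item if $z\in P\setminus\partial\Sigma$, then $v(z)$ and all limit points of $u_i(z)$ lie on a connected union of non-constant holomorphic spheres of total index $n_z$.
\end{enumerate}
\end{Thm}

This is the usual compactness theorem applied to graphs, and we recall the reduction. Regard $\Sigma$ as a subset of a large flat $2$-torus $T$ and extend $V_\lambda$ over $T$. The graph of a $V_\lambda$-disk is holomorphic for the almost complex structure on $T\times M$ which equals $J$ on $TM$ and sends $\partial_s$ to $\partial_t-JV_\lambda$. For large $K$ all these structures are tamed by $K\,ds\wedge dt+\om$. The graphs of the $u_i$ have equal area and boundary on the Lagrangian submanifold $\partial\Sigma\times L$. Hence a subsequence converges to a stable map, with convergence of images and without loss of area, see \cite{F,FZ} and \cite[chapter 4]{MS}. The projection to $T$ is holomorphic and has degree one onto $\Sigma$. So one component of the limit is the graph of a $V_\lambda$-disk $v$, and the others form trees of $J$-holomorphic disks and spheres in the fibres over a finite set $P$. Over interior points there are only spheres. Let $n_z$ be the total index of the tree over $z$. Then $n_z\geq N_L$ by \eqref{eq:positive}, and (ii) is conservation of area divided by $\tau$.

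\section{Basic theorem}\label{sec:basic}

\begin{Thm}\label{thm:basic}
Assume that $\iota_k\neq0$ for some $k>m+1-N_L$. Then for every domain $\Sigma$ and every perturbation $V$ there is a $V$-disk $u$ with $\om(u)\leq0$.
\end{Thm}

For $V=0$ the disks in question are the constant ones. The theorem says that no perturbation removes all disks of non-positive area.

\section{Proof of the basic theorem}\label{sec:proof}

We argue by contradiction and assume throughout this section that
\begin{equation}\label{eq:assumption}
\text{every $V$-disk has positive area.}
\end{equation}

\noindent\textbf{The constraints.}\quad
By Poincar\'e duality some class in $\Ho_{2m-k}(M;\Z/2)$ has non-zero intersection number with a class in the image of $\iota_k$. By Thom \cite{T}, every mod $2$ homology class of a closed manifold is the image of the fundamental class of a closed manifold under a smooth map. So there are smooth maps of closed manifolds
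\[
g:Z\to M,\qquad f:S\to L,\qquad\dim Z=2m-k,\qquad\dim S=k,
\]
with odd intersection number in $M$. After a small perturbation, $g$ is transverse to $f:S\to M$ and to the countably many maps $e_+:\Ch\to M$. Then
\[
I:=\{(q,p)\in Z\times S\mid g(q)=f(p)\}
\]
is a finite set with an odd number of elements. Moreover, by theorem \ref{thm:chains}, each
\begin{equation}\label{eq:ZC}
Z_\Ch:=\{(w,q)\in\Ch\times Z\mid e_+(w)=g(q)\}\quad\text{is a manifold with}\quad\dim Z_\Ch\leq\dim Z+\mu(\Ch)-2.
\end{equation}
We map $Z_\Ch$ to $M$ by $(w,q)\mapsto e_-(w)$.

Bubbling may weaken the constraints $g$ and $f$. We therefore let $g':Z'\to M$ stand for $g$ or one of the maps $Z_\Ch\to M$, and $f':S'\to L$ for $f$ or the identity of $L$.\\[1ex]
\noindent\textbf{The moduli spaces.}\quad
Fix an interior point $z_0$ and a boundary point $z_1$ of $\Sigma$. Given an auxiliary perturbation $Y$, we join $0$ to $V$ by the path
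\[
V_\lambda:=\lambda V+\lambda(1-\lambda)Y,\qquad\lambda\in[0,1].
\]
For $n\in\Z$ we set
\[
\M_n(Z',S'):=\left\{(\lambda,u,q,p)\;\left|\;
\begin{aligned}
&\lambda\in[0,1],\quad u\text{ is a $V_\lambda$-disk},\quad\mu(u)=n,\\
&q\in Z',\quad p\in S',\quad u(z_0)=g'(q),\quad u(z_1)=f'(p)
\end{aligned}\right.\right\}.
\]
We will count the end points of $\M:=\M_0(Z,S)$. The other spaces serve only to exclude bubbling.

\begin{Thm}\label{thm:transversality}
There is a perturbation $Y$ such that for all $n$, $Z'$ and $S'$ the part of $\M_n(Z',S')$ over $0<\lambda<1$ is a manifold of dimension
\begin{equation}\label{eq:dim}
1+n+(\dim Z'-\dim Z)+(\dim S'-\dim S).
\end{equation}
In particular, this part is empty if \eqref{eq:dim} is negative.
\end{Thm}

\begin{proof}
Choose perturbations $Y_1,Y_2,\dots$ whose span is $C^0$-dense in the space of all perturbations, scaled so that $\|Y_j\|_{C^j}\leq2^{-j}$. For $a\in\ell^2$ the sum $Y_a=\sum a_jY_j$ is smooth, and $a\mapsto Y_a$ is bounded in every $C^r$-norm.

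Let $u$ be a $V_\lambda$-disk for $Y=Y_a$ and $0<\lambda<1$. Linearizing the equation and the two evaluations with respect to $u$ and $a$ gives the operator
\[
(\xi,b)\longmapsto\big(D_u\xi-\lambda(1-\lambda)Y_b(\cdot,u),\;\xi(z_0),\;\xi(z_1)\big)\in L^4(u^*TM)\oplus T_{u(z_0)}M\oplus T_{u(z_1)}L.
\]
Its image is closed, since its restriction to $b=0$ is Fredholm. Every smooth section of $u^*TM$ extends from the graph of $u$ to a perturbation, so the sections $Y_b(\cdot,u)$ are dense in $L^4(u^*TM)$. Hence the image contains $L^4(u^*TM)\oplus0\oplus0$. As $\xi(z_0)$ and $\xi(z_1)$ can be prescribed freely, the operator is onto.

Consequently the tuples $(a,\lambda,u,q,p)$ with $0<\lambda<1$ and $(\lambda,u,q,p)\in\M_n(Z',S')$ for $Y=Y_a$ form a separable Banach manifold. Its projection to $\ell^2$ is a smooth Fredholm map of index
\[
1+(m+n)+\dim Z'+\dim S'-3m,
\]
which equals \eqref{eq:dim} because $\dim Z+\dim S=2m$. By the Sard--Smale theorem \cite{S} these countably many projections have a common regular value $a$. We take $Y=Y_a$.
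\end{proof}

We fix this $Y$.

\begin{Thm}\label{thm:compactness}
The moduli space $\M$ is compact.
\end{Thm}

\begin{proof}
Let $(\lambda_i,u_i,q_i,p_i)$ be a sequence in $\M$. We pass to a subsequence such that $q_i\to q$, $p_i\to p$ and theorem \ref{thm:Gromov} applies, with limit $(\lambda,v)$. It suffices to show that $P$ is empty.

Suppose it is not. Then $\mu(v)<0$, hence $\om(v)<0$. This rules out $\lambda=0$, where $v$ would be holomorphic, and $\lambda=1$, by \eqref{eq:assumption}. We now determine which constraints $v$ still satisfies.\\[1ex]
\textbf{The interior marking.} If $v(z_0)=g(q)$, put $Z'=Z$. Otherwise $z_0\in P$, since $u_i(z_0)\to g(q)$. By theorem \ref{thm:Gromov}\,(iii) and lemma \ref{lem:chain}, a chain of index at most $n_{z_0}$ joins $v(z_0)$ to $g(q)$. So $v(z_0)$ lies in the image of some $Z'=Z_\Ch$, and \eqref{eq:ZC} gives
\[
\dim Z'-\dim Z\leq n_{z_0}-2.
\]
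\textbf{The boundary marking.} If $v(z_1)=f(p)$, put $S'=S$. Otherwise $z_1\in P$, and we put $S'=L$. The hypothesis $k>m+1-N_L$ gives
\[
\dim S'-\dim S=m-k\leq N_L-2\leq n_{z_1}-2.
\]

In all cases $v$ defines a point of $\M_{\mu(v)}(Z',S')$ with $0<\lambda<1$. But $n_z-2\geq0$ for every $z\in P$, so the dimension \eqref{eq:dim} of this space is at most
\[
1-\sum_{z\in P}n_z+\sum_{z\in P}(n_z-2)=1-2\,\#P<0.
\]
This contradicts theorem \ref{thm:transversality}.
\end{proof}

\begin{proof}[\textsc{End of the proof of theorem \ref{thm:basic}}]
Over $0<\lambda<1$ the space $\M$ is a $1$-manifold. It has no points over $\lambda=1$, by \eqref{eq:assumption}. Over $\lambda=0$ the disks are holomorphic of area zero, hence constant, so the points of $\M$ over $0$ are the elements of $I$.

Let $(q,p)\in I$ and $u\equiv x=g(q)=f(p)$. Then $D_u$ is the standard Cauchy--Riemann operator for $(T_xM,T_xL)\cong(\C^m,\R^m)$. The imaginary part of an element of its kernel is harmonic and vanishes on $\partial\Sigma$, so the kernel consists of the constants $\xi\in T_xL$. Since the index is $m$, the operator is onto. On its kernel the linearized constraints are
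\[
T_xL\oplus T_qZ\oplus T_pS\longrightarrow T_xM\oplus T_xL,\qquad(\xi,\dot q,\dot p)\longmapsto\big(\xi-dg(\dot q),\;\xi-df(\dot p)\big).
\]
This map is injective because $g$ and $f$ are transverse and of complementary dimensions. Both sides have dimension $3m$, so it is bijective. By the implicit function theorem, $\lambda$ maps a neighborhood of this point in $\M$ homeomorphically onto an interval $[0,\varepsilon)$.

Thus $\M$ is a compact $1$-manifold with boundary $I$. This is impossible, as $I$ has an odd number of elements.
\end{proof}

\section{Applications}\label{sec:app}

\begin{Def}
For a smooth function $H:[0,1]\times M\to\R$ define $X_t$ by $\om(X_t,\cdot)=-dH_t$ and let $\phi_t$ be its flow. We call $L$ \emph{displaceable} if $\phi_1(L)\cap L=\emptyset$ for some $H$.
\end{Def}

\begin{Thm}[Albers \cite{A1}]\label{thm:Albers}
If $L$ is displaceable, then $\iota_k=0$ for every $k>m+1-N_L$.
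\end{Thm}

\begin{proof}
By theorem \ref{thm:basic} it suffices to find $\Sigma$ and $V$ such that every $V$-disk has positive area. We use the $J$-invariant metric $|\xi|^2=\om(\xi,J\xi)$. Let $H$ displace $L$, and put
\[
\delta:=\operatorname{dist}\big(L,\phi_1^{-1}(L)\big)>0,\qquad C:=\max_{[0,1]\times M}\|d\phi_t^{-1}\|.
\]
For $R>0$ choose $\Sigma$ with
\[
[-R-1,R+1]\times[0,1]\subset\Sigma\subset\R\times[0,1].
\]
Let $\beta:\R\to[0,1]$ be a smooth function with support in $[-R-1,R+1]$ such that $\beta=1$ on $[-R,R]$ and $\int|\beta'|=2$. For $V=\beta(s)JX_t$, equation \eqref{eq:CR} reads
\[
\partial_tu-\beta(s)X_t(u)=J\partial_su.
\]
Hence $\om(\partial_su,\partial_tu)=|\partial_su|^2+\beta\,\partial_s(H_t\circ u)$, and integration by parts in $s$ gives
\begin{equation}\label{eq:energy}
\om(u)=\int_\Sigma|\partial_su|^2-\int_\Sigma\beta'\,H_t(u)\;\geq\;\int_\Sigma|\partial_su|^2-2\max|H|.
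\end{equation}
For $|s|\leq R$ the points $(s,0)$ and $(s,1)$ lie on $\partial\Sigma$. So the path $t\mapsto\phi_t^{-1}(u(s,t))$ runs from $L$ to $\phi_1^{-1}(L)$. Its velocity is $d\phi_t^{-1}(\partial_tu-X_t)=d\phi_t^{-1}(J\partial_su)$, and therefore
\[
\delta^2\leq C^2\int_0^1|\partial_su(s,t)|^2\,dt.
\]
Integrating over $|s|\leq R$ and using \eqref{eq:energy}, we obtain $\om(u)\geq2R\delta^2/C^2-2\max|H|$. This is positive for large $R$.
\end{proof}

Since $N_L\geq2$, the degree $k=m$ is always admissible.

\begin{Cor}
If $L$ is displaceable, then $[L]=0$ in $\Ho_m(M;\Z/2)$.
\end{Cor}

\begin{Rmk}
The bound on $k$ was used only once, for a bubble at the boundary marking in theorem \ref{thm:compactness}. It cannot be weakened. The boundary of a small disk in the $2$-torus is monotone and displaceable with $m+1-N_L=0$, whereas $\iota_0\neq0$.
\end{Rmk}

\begin{thebibliography}{99}

\bibitem{Ab} M.~Abouzaid, \emph{Framed bordism and Lagrangian embeddings of exotic spheres}, Ann. of Math. \textbf{175} (2012), 71--185.

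\bibitem{A1} P.~Albers, \emph{On the extrinsic topology of Lagrangian submanifolds}, Int. Math. Res. Not. 2005, no.~38, 2341--2371, arXiv:math/0506016; erratum, ibid. 2010, no.~7, 1363--1369.

\bibitem{A2} P.~Albers, \emph{A Lagrangian Piunikhin--Salamon--Schwarz morphism and two comparison homomorphisms in Floer homology}, Int. Math. Res. Not. 2008, no.~4, arXiv:math/0512037.

\bibitem{BS} J.-F.~Barraud and L.~S.~Su\'arez, \emph{The fundamental group of a rigid Lagrangian cobordism}, arXiv:1702.02345.

\bibitem{BC1} P.~Biran and O.~Cornea, \emph{Quantum structures for Lagrangian submanifolds}, arXiv:0708.4221.

\bibitem{BC2} P.~Biran and O.~Cornea, \emph{Rigidity and uniruling for Lagrangian submanifolds}, Geom. Topol. \textbf{13} (2009), 2881--2989.

\bibitem{ES} T.~Ekholm and I.~Smith, \emph{Exact Lagrangian immersions with a single double point}, J. Amer. Math. Soc. \textbf{29} (2016), 1--59.

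\bibitem{EP} M.~Entov and L.~Polterovich, \emph{Rigid subsets of symplectic manifolds}, Compos. Math. \textbf{145} (2009), 773--826, arXiv:0704.0105.

\bibitem{F} U.~Frauenfelder, \emph{Gromov convergence of pseudoholomorphic disks}, J. Fixed Point Theory Appl. \textbf{3} (2008), 215--271.

\bibitem{FZ} U.~Frauenfelder and K.~Zehmisch, \emph{Gromov compactness for holomorphic discs with totally real boundary conditions}, J. Fixed Point Theory Appl. \textbf{17} (2015), 521--540.

\bibitem{G} M.~Gromov, \emph{Pseudo holomorphic curves in symplectic manifolds}, Invent. Math. \textbf{82} (1985), 307--347.

\bibitem{MS} D.~McDuff and D.~Salamon, \emph{$J$-holomorphic curves and symplectic topology}, 2nd ed., Amer. Math. Soc. Colloq. Publ. \textbf{52}, 2012.

\bibitem{Oh} Y.-G.~Oh, \emph{Gromov--Floer theory and disjunction energy of compact Lagrangian embeddings}, Math. Res. Lett. \textbf{4} (1997), 895--905.

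\bibitem{PSS} S.~Piunikhin, D.~Salamon and M.~Schwarz, \emph{Symplectic Floer--Donaldson theory and quantum cohomology}, in: Contact and symplectic geometry, Cambridge Univ. Press, 1996, 171--200.

\bibitem{S} S.~Smale, \emph{An infinite dimensional version of Sard's theorem}, Amer. J. Math. \textbf{87} (1965), 861--866.

\bibitem{T} R.~Thom, \emph{Quelques propri\'et\'es globales des vari\'et\'es diff\'erentiables}, Comment. Math. Helv. \textbf{28} (1954), 17--86.

\end{thebibliography}
\end{document}
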